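\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Order patterns force chaos in sampled dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite scalar time series is assumed to obey an unknown invertible second order recurrence of known orientation, as do the series of H\'enon type maps and of periodically forced oscillators. We prove that the order of the measured values alone can force symbolic dynamics and periodic orbits for the map which produced them. No Lipschitz bound, enclosure or periodic orbit is assumed. If a smooth generator has an attractor which the series fills densely, then the forced entropy reaches in the limit the topological entropy of the attractor. The proof extends Nielsen--Thurston forcing from periodic orbits to finite orbit segments. For recurrences of order three or more, a finite series of distinct values is shown to force no entropy.
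\end{abstract}
\maketitle

\section{Introduction}

An experiment produces finitely many numbers, whereas chaos is a property of infinitely many orbits of a map that nobody has seen. Any passage from the first to the second must assume something about the map. In this paper we ask how little is enough, and how much of the dynamics can then be recovered.

Mischaikow, Mrozek, Reiss and Szymczak \cite{MMRS} enclosed a time series in a multivalued map and read off symbolic dynamics from its Conley index. Batko, Mischaikow, Mrozek and Przybylski \cite{BMMP} extended this method to sparse data. From a series of the H\'enon map they obtain a semiconjugacy onto a subshift of finite type, with periodic orbits, for every continuous map whose graph lies near the enclosure. Two questions remain. \emph{Does the conclusion hold for the map that produced the data?} Placing that map near the enclosure takes some control between the samples, such as a Lipschitz bound or the Gaussian prior of \cite{BGHKMV}. And \emph{do the entropy bounds approach the true entropy as the series grows?}

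A one-dimensional example shows what one may hope for. Suppose that $x_{n+1}=f(x_n)$ for a continuous $f\colon\RR\to\RR$, and that we observe $x_3\le x_0<x_1<x_2$. Then $f$ is chaotic, however it behaves between these four points \cite{LY}. Only the order of the data is used.

In the plane the corresponding tool is Nielsen--Thurston theory: a periodic orbit of pseudo-Anosov braid type forces chaos \cite{AF,Ha,Bo}. Experimentalists apply it to close returns of a time series, which they treat as periodic orbits \cite{Gi}. However, a periodic orbit is never observed, and there need not be one near a close return. Indeed, any finite sequence of distinct points of the plane is an orbit segment of a map conjugate to a translation. We show that in delay coordinates, which are the coordinates used in \cite{BMMP}, the periodic orbit is not needed.

To state the results, fix $m\ge1$ and signs $\sigma_i\in\{-1,1\}$ for $i\in\ZZ_m$. A \emph{law} is a family $g=(g_i)_{i\in\ZZ_m}$ of continuous functions $\RR^2\to\RR$ such that $x\mapsto\sigma_ig_i(x,y)$ is an increasing bijection of $\RR$ for all $y$ and $i$. A \emph{solution} of $g$ is a real sequence, indexed by an interval in $\ZZ$, with
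\[
 x_{n+2}=g_n(x_n,x_{n+1}).
\]
The points $p_n:=(x_n,x_{n+1},n)$ then form an orbit of the homeomorphism
\[
 f_g\colon X\ni(x,y,i)\mapsto(y,g_i(x,y),i+1)\in X,\qquad X:=\RR^2\times\ZZ_m .
\]
For $m=1$ we assume just that the delay map is a homeomorphism of the plane, and that we know whether it preserves orientation. Every H\'enon map is of this form. The case $m>1$ covers Lipschitz oscillators $\ddot x=F(t,x,\dot x)$, periodic in $t$, whose position is sampled $m$ times per period, with $m$ so large that two consecutive samples determine exactly one motion.

We write $h(f)$ for the supremum of the topological entropies of $f$ on compact invariant sets (zero if there are none). We say that $f$ \emph{carries} a subshift of finite type $\Sigma_A$ if there is a semiconjugacy from a compact invariant set of $f$ onto $\Sigma_A$ under which every periodic sequence has a periodic preimage of the same least period.

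A \emph{pattern} is a solution $a=(a_n)_{n\in\ZZ}$ of some law $g$ whose orbit is periodic. For instance, any permutation of $1,\dots,q$ with $q$ divisible by $m$, repeated periodically, is a pattern. Its \emph{entropy} $h(a)$ is the entropy of the isotopy class of $f_g$ relative to this orbit. It depends only on the order of the numbers $a_n$ (see Section~\ref{sec:prelim}). A finite sequence $(x_n)$ \emph{follows} $a$ if
\[
 x_n<x_{n'}\quad\text{whenever}\quad a_n<a_{n'}\ \text{ and }\ n\equiv n'\!\!\pmod m .
\]
No closeness is required, and no condition relates terms for which $a_n=a_{n'}$.

We prove the following three results.

\begin{thm}\label{thm:force}
Let $a$ be a pattern with $h(a)>0$. There are constants $K$ and $L_0$, and for each $L\ge L_0$ an irreducible subshift of finite type $\Sigma_A$, such that
\begin{itemize}
\item[(i)] the entropy of $\Sigma_A$ is at least $h(a)-Ke^{-h(a)L/2}$,
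\item[(ii)] if a law $g$ has a solution with $L$ terms which follows $a$, then $f_g$ carries $\Sigma_A$.
\end{itemize}
\end{thm}

For example, let $m=1$ and $\sigma_0=1$, as for the H\'enon map in \cite{BMMP}. The isotopy class of a pattern of period three is given by an integer $2\times2$ matrix of determinant $-1$ which has order three modulo $2$. Its trace is odd, so $h(a)\ge\log\frac{1+\sqrt5}2$. Hence there is an absolute constant $L$ such that \emph{if $L$ consecutive values cycle through three disjoint intervals, then the generator is chaotic}.

The second theorem says that this test finds all the entropy. Given a solution $(x_n)_{n\ge0}$ of $g$, let $h_N$ be the infimum of $h(f_{g'})$ over all laws $g'$ having a solution $x'_0,\dots,x'_N$ ordered like $x_0,\dots,x_N$. This is the entropy forced by the order of the data. The sequence $h_N$ is nondecreasing, and its limit $h_\infty$ is at most $h(f_g)$. By a \emph{horseshoe} we mean an infinite, transitive, totally disconnected, locally maximal hyperbolic set.

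\begin{thm}\label{thm:complete}
Let $g$ be a law such that $f:=f_g$ is a $C^2$ diffeomorphism. Let $(x_n)_{n\ge0}$ be a bounded solution and let $\omega$ be the limit set of its orbit.
\begin{itemize}
\item[(i)] For every horseshoe $H\subset\omega$ and every $\eta>0$ there are $N$, $\delta>0$ and an irreducible subshift of finite type $\Sigma_A$ of entropy greater than $h(f|_H)-\eta$ with the following property. If a law $g'$ has a solution $x'_0,\dots,x'_N$ which is ordered like $x_0,\dots,x_N$, or differs from it termwise by less than $\delta$, then $f_{g'}$ carries $\Sigma_A$.
\item[(ii)] If $\omega$ is an isolated invariant set, for instance an attractor, then
\[
 h(f|_\omega)\le h_\infty\le h(f).
\]
In particular, $h_N\to h(f)$ if $\omega$ has full entropy.
\item[(iii)] If $f$ is $C^\infty$, then for Lebesgue almost every $(x_0,x_1)$ with a bounded solution
\[
 h_\infty\ge\chi:=\limsup_{n\to\infty}\tfrac1n\log\|Df^n(p_0)\| .
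\]
\end{itemize}
\end{thm}

Smoothness only ensures that suitable data appear. The conclusion drawn from these data holds for all continuous laws. By (iii), for every H\'enon map and almost every bounded orbit with a positive Lyapunov exponent, a finite part of the orbit proves that its generator is chaotic.

The third theorem shows that neither the order of the recurrence nor its invertibility can be relaxed.

\begin{thm}\label{thm:nogo}
Let $d\ge3$ and $N\ge d$, and let $x_0,\dots,x_N$ be distinct real numbers. There is a function $G$ with $x_{n+d}=G(x_n,\dots,x_{n+d-1})$ such that
\[
 (y_0,\dots,y_{d-1})\mapsto(y_1,\dots,y_{d-1},G(y_0,\dots,y_{d-1}))
\]
is a $C^\infty$ diffeomorphism of $\RR^d$, of either prescribed orientation, whose only nonempty compact invariant set is a fixed point. For $d=2$ the same holds with a smooth map which is not required to be invertible.
\end{thm}

Thus, for series such as the three-dimensional example of \cite{BMMP}, an additional hypothesis like an enclosure cannot be avoided.

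Several ideas used below come from earlier work. Monotonicity of recurrences is the basis of the forcing results of Angenent \cite{An} and of the braid Conley index of Ghrist, van den Berg and Vandervorst \cite{GVV}, which starts from a skeleton of periodic solutions. Measuring paths by the two foliations of a pseudo-Anosov map is Handel's method of global shadowing \cite{Ha}, which also starts from an invariant set. Le Calvez and Tal \cite{LT} and Passeggi and Tal \cite{PT} obtain horseshoes from finite pieces of orbits, given further information on the map, such as a transverse foliation, or fixed points and the images of discs around them. The fact that braids of periodic orbits approximate the entropy of a smooth map is due to Alves and Meiwes \cite{AM,Me}, following Franks and Handel \cite{FH}.

The new difficulty is that the data do not form an invariant set. At each step one puncture is lost and another appears, so there are no Nielsen classes. Proposition~\ref{prop:bound} replaces them by a bound which holds along a whole continuation and does not depend on the period. It plays the part that isolation plays in Conley theory.

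The hypothesis of Theorem~\ref{thm:force} survives any increasing distortion of the measurements, and any measurement error smaller than half the gaps between the groups of values. The constants $K$ and $L_0$ are determined by the normal form of the pattern. We have not evaluated them, and we do not claim that the required series are short enough for practical use. We also leave open whether Theorem~\ref{thm:complete}(ii) holds for every limit set.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on laws and pseudo-Anosov maps. Section~\ref{sec:model} joins the unknown map to a model and defines lengths of paths relative to a part of the data. Section~\ref{sec:bounds} proves the bound just mentioned, and Section~\ref{sec:semi} derives a semiconjugacy from it. Section~\ref{sec:patterns} finds patterns of large entropy in a horseshoe. The three theorems are proved in Section~\ref{sec:proofs}.

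\section{Preliminaries}\label{sec:prelim}

The \emph{track} of a point $z$ under an isotopy $(f_\tau)_{\tau\in[0,1]}$ is the path $\tau\mapsto f_\tau(z)$. Homotopies of paths fix the endpoints and are denoted by $\simeq$. The reverse of a path $\gamma$ is $\bar\gamma$. The first lemma is immediate from the definition of a law.

\begin{lem}\label{lem:convex}
If $g$ and $g'$ are laws, then so is $(1-\tau)g+\tau g'$ for $\tau\in[0,1]$. The corresponding maps form an isotopy whose tracks are straight segments. A common solution of $g$ and $g'$ is a solution for every $\tau$.\qed
\end{lem}

We may also \emph{rescale} a law, that is, replace each $x_n$ by $\kappa_n(x_n)$, where $\kappa_i$, $i\in\ZZ_m$, are increasing homeomorphisms of $\RR$. This gives a law with a conjugate map. Together with Lemma~\ref{lem:convex}, it shows that $h(a)$ depends only on the order of the $a_n$.

We recall what we need of Thurston's classification \cite{Th,FLP,Bo}; see \cite{JG} for a treatment which includes orientation reversing maps. Let $S$ be a compact surface and let $F$ be a homeomorphism permuting its components cyclically. The classification is applied to the return map to one component. The \emph{entropy} of the isotopy class of $F$ is $\log\lambda$, where $\lambda$ is the largest stretch factor, per iterate of $F$, of a pseudo-Anosov piece, and $\lambda=1$ if there is no such piece. Boundary circles may be replaced by punctures. For arcs $\alpha,\beta$ joining punctures, the geometric intersection number $\iota(F^n\alpha,\beta)$ grows with exponential rate at most $\log\lambda$.

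If $\lambda>1$, then $F$ is isotopic to a homeomorphism $\varphi$ with an invariant compact subsurface $M\subset\Int S$ of the following kind. The components of $M$ are permuted cyclically, and no circle of $\partial M$ is contractible in $S$. Collapsing each of these circles to a \emph{marked point} gives a surface $\hat M$ with a singular flat metric. On $\hat M$ the map $\varphi$ is locally affine; it stretches the horizontal direction by $\lambda$ and contracts the vertical one by $\lambda$. Marked and singular points are called \emph{special}.

On the universal cover of a component of $M$, let $d^u(z,z')$ and $d^s(z,z')$ be the infima of the horizontal and of the vertical variation of paths from $z$ to $z'$. These are continuous pseudometrics which vanish along each boundary line. Lifts of $\varphi$ multiply them by $\lambda$ and $\lambda^{-1}$, respectively. A flat geodesic minimizes both variations, so
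\begin{equation}\label{eq:flat}
 \max(d^u,d^s)\ge\tfrac12\,(\text{flat distance}).
\end{equation}
In particular, there is $c>0$ such that $\max(d^u,d^s)\ge c$ between any two distinct boundary lines.

\begin{lem}\label{lem:words}
Let $\Sigma_A$ be an irreducible subshift of finite type of entropy $\log\lambda>0$, and let $\Pi\subset\Sigma_A$ be finite and invariant. For all large $w$ there is an irreducible subshift of finite type in $\Sigma_A$, of entropy $\log\lambda-O(\lambda^{-w})$, which has no word of length $2w+1$ in common with $\Pi$.
\end{lem}
\begin{proof}
The matrix $A^w$ counts words of length $w+1$. Let $A'$ count those which do not occur in $\Pi$. At most $\#\Pi$ words are removed. Hence $A'v\ge(\lambda^w-K')v$, where $v$ is a positive eigenvector of $A$ and $K'=\#\Pi\cdot\max v/\min v$. Chains of the remaining words, overlapping in their end symbols, contain no word of length $2w+1$ from $\Pi$. So forbidding these longer words leaves entropy at least $\frac1w\log(\lambda^w-K')$. Take an irreducible component of largest entropy.
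\end{proof}

\begin{lem}\label{lem:omega}
There is $c_0\in(0,1]$ such that, for all large $w$, the map $\varphi$ has a compact invariant set $\Omega\subset\hat M$, at distance at least $c_0\lambda^{-w}$ from the special points, on which it is conjugate to an irreducible subshift of finite type of entropy $\log\lambda-O(\lambda^{-w})$.
\end{lem}
\begin{proof}
Take a Markov partition of $\hat M$ bounded by segments of separatrices of the special points \cite{FLP}, with coding map $\pi\colon\Sigma_A\to\hat M$. The separatrices cut the $c_0$-ball around a special point into open quadrants. If $c_0$ is small, each quadrant lies in the interior of one rectangle. Since $\varphi$ permutes the germs of these quadrants, their itineraries form a finite invariant set $\Pi$. Let $\Omega$ be the image under $\pi$ of the subshift given by Lemma~\ref{lem:words}.

The point $\pi(s)$ is in the closure of the open set of points which visit the interiors of the rectangles $s_{-w},\dots,s_w$. If $\pi(s)$ is closer than $c_0\lambda^{-w}$ to a special point, this open set contains a point which stays in the quadrants from time $-w$ to time $w$. Then $s_{-w}\dots s_w$ occurs in $\Pi$. This proves the bound on the distance. Being compact and invariant, $\Omega$ then misses all separatrices, so $\pi$ is injective over $\Omega$.
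\end{proof}

\section{The model and lengths of paths}\label{sec:model}

In Sections~\ref{sec:model}--\ref{sec:semi} we fix a pattern $a$ with $h(a)=\log\lambda>0$. Let $q$ be the least period of its orbit. After rescaling, $a_n\in\{1,\dots,q\}$. Define the \emph{blocks}
\[
 B_n:=[a_n-\tfrac14,a_n+\tfrac14]\times[a_{n+1}-\tfrac14,a_{n+1}+\tfrac14]\times\{n\}\subset X .
\]
There are $q$ of them, and they are disjoint. Put $D:=[-q-1,q+1]^2\times\ZZ_m$ and $S:=D\setminus\bigcup_n\Int B_n$.

Choose a law $g^*$ with $g^*_n(x,y)=a_{n+2}+\sigma_n(x-a_n)$ on $B_n$ and $g_i^*(x,y)=\sigma_ix$ outside $D$. This is possible: on each horizontal line these prescriptions are monotone, because $a$ solves a law, and we interpolate linearly, first in $x$ and then in $y$. The map $f_{g^*}$ sends $B_n$ onto $B_{n+1}$ and preserves $S$. By Lemma~\ref{lem:convex}, its isotopy class on $S$ has entropy $\log\lambda$. Take $\varphi$, $M$ and $c$ as in Section~\ref{sec:prelim}, and an isotopy $(\psi_\tau)$ of $S$ from $\varphi$ to $f_{g^*}|_S$. All these choices depend on $a$ only.

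Now let $g$ be any law with a solution $x_{-\ell},\dots,x_{q+\ell}$ which follows $a$. After rescaling $g$, we have $|x_n-a_n|<\frac14$, so that $p_n\in\Int B_n$. Put
\[
 P:=\{p_n\mid -\ell\le n\le q-1+\ell\},\qquad P^+:=\{p_n\mid -\ell< n\le q-1+\ell\}.
\]

\begin{lem}\label{lem:isotopy}
There is an isotopy $(f_\tau)$ of $X$ such that
\begin{itemize}
\item[(i)] $f_0|_S=\varphi$ and $f_1=f_g$,
\item[(ii)] $f_\tau(p_n)=p_{n+1}$ for all $\tau$ and $-\ell\le n<q-1+\ell$,
\item[(iii)] every track consists of a track of $(\psi_\tau)$ or a path in $X\setminus S$, followed by a straight segment.
\end{itemize}
\end{lem}
\begin{proof}
Consider a horizontal section of a block which contains points of $P$. On it, replace $g^*$ by a strictly monotone continuous function with the same end values which sends $x_n$ to $x_{n+2}$ for each $p_n$ in the section with $n<q-1+\ell$. This is consistent, because the data solve a law. Blending with $g^*$ by cut-off functions of $y$ gives a law $g^\flat$ which has the data as a solution and equals $g^*$ off the interiors of the blocks.

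The isotopy $\psi_\tau\circ f_{g^*}^{-1}$ of $S$ ends at the identity. Using collars of $\partial S$ which miss $P$, extend it to an isotopy $(\theta_\tau)$ of $X$ which fixes $P$ and ends at the identity. Follow $(\theta_\tau\circ f_{g^\flat})$ by the isotopy of Lemma~\ref{lem:convex} from $g^\flat$ to $g$.
\end{proof}

This is the only place in Sections~\ref{sec:model}--\ref{sec:semi} where we use that $g$ is a law. From now on we write $\varphi$ also for $f_0$. By (ii), the track of a point outside $P$ misses $P^+$.

A \emph{window} is an interval $W\subset[-\ell,q-1+\ell]$ of at least $q$ integers. We put
\[
 W_i:=[-i,q-1+i],\qquad Y:=W_0,\qquad X_W:=X\setminus\{p_n\mid n\in W\}.
\]
Each circle of $\partial M$ encloses a block, so it is not contractible in $X_W$. Hence, in the universal cover of a component of $X_W$, these circles lift to a locally finite family of disjoint proper lines, which we call \emph{walls}. The components of the preimage of $M$ are the \emph{flat pieces}. Each is a universal cover of a component of $M$. The components of the preimage of $X_W\setminus M$ are the \emph{neutral pieces}. The pieces and the walls are the vertices and the edges of a tree, in which flat and neutral pieces alternate.

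For a flat piece $E$, let $\pi_E$ be the identity on $E$, and let it send any other point to the wall of $E$ behind which that point lies. For a path $\gamma$ in $X_W$ with a lift from $z$ to $z'$ define
\[
 |\gamma|^u_W:=\sum_Ed^u(\pi_Ez,\pi_Ez'),\qquad |\gamma|^s_W:=\sum_Ed^s(\pi_Ez,\pi_Ez'),
\]
and $\|\gamma\|_W:=\max(|\gamma|_W^u,|\gamma|_W^s)$. The \emph{chain} of $\gamma$ is the geodesic in the tree from the piece of $z$ to the piece of $z'$, and $\nu_W(\gamma)$ is the number of its walls. Only pieces of the chain contribute to the sums, and the lift meets every wall of the chain.

All these quantities depend only on the homotopy class in $X_W$. They are subadditive and do not change under reversal. The lengths are continuous in $(z,z')$ and vanish on paths which miss $\Int M$.

\begin{lem}\label{lem:length}
The lengths have the following properties.
\begin{itemize}
\item[(i)] If $W\subset W'$ and $\gamma$ is a path in $X_{W'}$, then $|\gamma|^u_W\le|\gamma|^u_{W'}$ and $|\gamma|^s_W\le|\gamma|^s_{W'}$. Equalities hold if $\gamma$ is homotopic in $X_{W'}$ to a path in $M$.
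\item[(ii)] If $W$ and $W+1$ are windows, then $|\varphi\gamma|^u_{W+1}=\lambda|\gamma|^u_W$ and $|\varphi\gamma|^s_{W+1}=\lambda^{-1}|\gamma|^s_W$.
\item[(iii)] There is an integer $C\ge1$, depending only on $a$, such that $\|e\|_W\le C$ and $\nu_W(e)\le C$ for every path $e$ in $X_W$ which consists of an initial part of a track of $(f_\tau)$ followed by a straight segment. Either part may be constant.
\end{itemize}
\end{lem}
\begin{proof}
(i) The lengths of a path in $M$ are computed in the universal cover of $M$, so they are the same for all windows. In general, $\gamma$ is homotopic in $X_{W'}$ to a concatenation with one factor for each piece of its chain, lifting to the closure of that piece. Each factor lies in $M$ or misses $\Int M$, and their lengths add up to the lengths of $\gamma$ for $W'$. Now use subadditivity for $W$.

(ii) The homeomorphism $\varphi\colon X_W\to X_{W+1}$ preserves $M$. Its lifts therefore map flat pieces to flat pieces and induce isomorphisms of the trees.

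(iii) The blocks and the components of $D$ are convex. So, by Lemma~\ref{lem:isotopy}(iii), $e$ splits into a number of subpaths bounded in terms of $q$, each of which lies in $\cl(X\setminus S)$, or is a segment in $S$, or is a part of a track of $(\psi_\tau)$. Subpaths of the first kind miss $M$ and contribute nothing. The others belong to an equicontinuous family of paths in $S$ determined by $a$. By compactness of $S$, every path in $S$ of sufficiently small diameter has $\nu_W\le1$ and $\|\cdot\|_W\le1$ for all $W$. Subdividing gives the bound.
\end{proof}

\section{Bounds along a continuation}\label{sec:bounds}

Fix $r\in(0,1]$ and a compact $\varphi$-invariant set $\Omega\subset M$ at flat distance at least $2r$ from the special points. Put
\[
 C_1:=\frac{2C\lambda}{\lambda-1}+2,\qquad C_2:=(2kC+3)C_1,
\]
where $k$ is the least positive integer with $c\lambda^k>C_1$. These numbers depend only on $a$. Let $j$ be the least positive integer with
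\begin{equation}\label{eq:j}
 \lambda^{-j}(2C_2+C)<r .
\end{equation}
In this section and the next we assume that
\begin{equation}\label{eq:ell}
 \ell\ge2k+j,
\end{equation}
and $W$ denotes the window $W_{\ell-k}$. Then $W\pm k$ are windows containing $Y$, and $W_1\pm j\subset W$.

For $n\ge1$ let $\cU_n$ be the set of pairs $(\tau,(z_t)_{t\in\ZZ})$, where $\tau\in[0,1]$ and $(z_t)$ is an $n$-periodic sequence in $X$ such that, for each $t$, the points $f_\tau(z_t)$ and $z_{t+1}$ are joined by a straight segment which misses $P$. This is an open subset of $[0,1]\times X^n$. It contains every $n$-periodic orbit of $f_\tau$ which misses $P$.

For an element of $\cU_n$ let $e_t$ be the track of $z_t$ up to time $\tau$, followed by this segment. It is a path in $X\setminus P^+$ from $\varphi(z_t)$ to $z_{t+1}$, and it varies continuously with the element. A path in $\cU_n$ has coordinates $\gamma_t$, $t\in\ZZ$, which are paths in $X\setminus P$. If $e_t$ and $e'_t$ belong to its two ends, then
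\begin{equation}\label{eq:step}
 \gamma_{t+1}\simeq\bar e_t\cdot\varphi\gamma_t\cdot e'_t\quad\text{in }X\setminus P^+ .
\end{equation}
By Lemma~\ref{lem:length}, whenever $V$ and $V+1$ are windows,
\begin{equation}\label{eq:scale}
 \bigl|\,|\gamma_{t+1}|^u_{V+1}-\lambda|\gamma_t|^u_V\bigr|\le2C,\qquad
 \bigl|\,|\gamma_{t+1}|^s_{V+1}-\lambda^{-1}|\gamma_t|^s_V\bigr|\le2C .
\end{equation}
These inequalities move the window, so they can be iterated only finitely many times. The next proof compensates for this by applying \eqref{eq:step} to all subpaths at once.

\begin{prop}\label{prop:bound}
For every $n$, the coordinates of every path in $\cU_n$ satisfy $\|\gamma_t\|_W\le C_2$ for all $t$.
\end{prop}
\begin{proof}
Let the path be parametrized by $[0,1]$. Let $\mu(s)$ be the maximum of $\|\gamma_t|_I\|_Y$ over all $t$ and all closed intervals $I\subset[0,s]$. There are only $n$ coordinates, so $\mu$ is continuous. Moreover, $\mu(0)=0$. Suppose that $\mu(s)\le C_1$. Fix $I\subset[0,s]$ and write $\alpha_t:=\gamma_t|_I$. These paths satisfy \eqref{eq:step} and \eqref{eq:scale}.

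We first make an observation. Let $V\supset Y$ be a window, and suppose that a lift of some $\alpha_t$ to the cover of $X_V$ passes through two points $z,z'$ of one flat piece. The subpath between them is homotopic in $X_V$ to a path in $M$. Hence Lemma~\ref{lem:length}(i) gives
\begin{equation}\label{eq:obs}
 \max(d^u(z,z'),d^s(z,z'))\le\mu(s)\le C_1 .
\end{equation}

Next we claim that $\nu_W(\alpha_t)\le2kC+2$ for all $t$. Suppose the contrary. Since flat and neutral pieces alternate, the chain of $\alpha_t$ then contains two walls of one flat piece, with at least $kC$ further walls before them and at least $kC$ after them. Between these two walls, $d^u\ge c$ or $d^s\ge c$.

Consider the first case, and apply a lift of $\varphi\colon X_W\to X_{W+1}$. By \eqref{eq:step} and Lemma~\ref{lem:length}(iii), $\alpha_{t+1}$ has a lift whose ends are within distance $C$, in the tree, of the ends of the image chain. Therefore the images of the two walls belong to the chain of $\alpha_{t+1}$, with at least $(k-1)C$ walls on either side. After $k$ such steps, a lift of $\alpha_{t+k}$ to the cover of $X_{W+k}$ meets two walls of one flat piece at $d^u$-distance at least $c\lambda^k>C_1$. This contradicts \eqref{eq:obs}. In the second case the same argument applies to $\varphi^{-1}$, $\alpha_{t-k}$ and $W-k$. The claim follows.

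Thus the chain of $\alpha_t$ for $W$ has at most $2kC+3$ pieces. By \eqref{eq:obs}, each contributes at most $C_1$ to either length. Hence
\begin{equation}\label{eq:C2}
 \|\alpha_t\|_W\le C_2\quad\text{for all }t.
\end{equation}
By Lemma~\ref{lem:length}(i), the same bound holds for the windows $Y\pm j\subset W$. Iterating \eqref{eq:scale} $j$ times, we get
\begin{align*}
 |\alpha_t|^u_Y&\le\lambda^{-j}|\alpha_{t+j}|^u_{Y+j}+\frac{2C}{\lambda-1}\le C_1-1,\\
 |\alpha_t|^s_Y&\le\lambda^{-j}|\alpha_{t-j}|^s_{Y-j}+\frac{2C\lambda}{\lambda-1}\le C_1-1,
\end{align*}
because $\lambda^{-j}C_2\le1$.

We have shown that $\mu(s)\le C_1$ implies $\mu(s)\le C_1-1$. By continuity, $\mu(1)\le C_1-1$. So \eqref{eq:C2} holds for $I=[0,1]$.
\end{proof}

When the paths $e_t$ have no length, a bound of this kind improves by itself.

\begin{lem}\label{lem:rigid}
Let $u\in\Omega$ and let $T\ge0$ be an integer. For $|t|\le T+j$ let $\beta_t$ be a path in $X\setminus P$ starting at $\varphi^t(u)$, with $\|\beta_t\|_W\le2C_2+C$. Assume that $\beta_{t+1}\simeq\varphi\beta_t\cdot e_t$ in $X\setminus P^+$, where each $e_t$ is constant or misses $M$. Then $\beta_0$ ends in $M$, at flat distance at most $2r\lambda^{-T}$ from $u$.
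\end{lem}
\begin{proof}
The paths $\beta_t$ satisfy \eqref{eq:scale} with $0$ in place of $2C$. For $|t|\le T$, \eqref{eq:j} and Lemma~\ref{lem:length}(i) therefore give
\[
 |\beta_t|^u_{W_1}=\lambda^{-j}|\beta_{t+j}|^u_{W_1+j}<r,\qquad
 |\beta_t|^s_{W_1}=\lambda^{-j}|\beta_{t-j}|^s_{W_1-j}<r .
\]
By \eqref{eq:flat} and the choice of $\Omega$, a lift of $\beta_t$ to the cover of $X_{W_1}$ ends in the flat piece in which it starts. So $\beta_t$ is homotopic in $X_{W_1}$ to a path in $M$, and its lengths for $Y$, $Y+1$ and $W_1$ coincide. Consequently,
\[
 |\beta_0|^u_Y=\lambda^{-T}|\beta_T|^u_Y<r\lambda^{-T},\qquad
 |\beta_0|^s_Y=\lambda^{-T}|\beta_{-T}|^s_Y<r\lambda^{-T}.
\]
The assertion follows from \eqref{eq:flat}.
\end{proof}

\section{Periodic orbits and semiconjugacies}\label{sec:semi}

We keep the assumptions of Section~\ref{sec:bounds} and write $f:=f_1=f_g$. The goal of this section is the following theorem.

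\begin{thm}\label{thm:semi}
Assume that periodic points are dense in $\Omega$. Then there are a compact $f$-invariant set $\Lambda$ and a continuous surjection $\rho\colon\Lambda\to\Omega$ with $\rho\circ f=\varphi\circ\rho$. Every periodic point in $\Omega$ has a periodic preimage of the same least period.
\end{thm}

Let $u\in\Omega$ have least period $n$. Denote by $Z(u)$ the set of all $(\tau,z)$ such that $f_\tau^n(z)=z$ and $(\tau,(f_\tau^t(z))_t)$ lies in the component of $\cU_n$ which contains $(0,(\varphi^t(u))_t)$. Shifting the index $t$, we see that $(\tau,z)\in Z(u)$ if and only if $(\tau,f_\tau(z))\in Z(\varphi(u))$.

Components of $\cU_n$ are path connected. So for $(\tau,z)\in Z(u)$, \eqref{eq:step} and Proposition~\ref{prop:bound} provide paths $\gamma_t$ in $X\setminus P$ from $\varphi^t(u)$ to $f_\tau^t(z)$ with
\begin{equation}\label{eq:link}
 \|\gamma_t\|_W\le C_2,\qquad \gamma_{t+1}\simeq\varphi\gamma_t\cdot e_t\quad\text{in }X\setminus P^+,
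\end{equation}
where $e_t$ is the track of $f_\tau^t(z)$ up to time $\tau$.

\begin{lem}\label{lem:compact}
There is a compact set $\Gamma\subset X\setminus P$ such that $Z(u)\subset[0,1]\times\Gamma$ for all periodic $u\in\Omega$.
\end{lem}
\begin{proof}
Let $\Gamma_0$ be the set of $z$ such that, for some $\tau$ and some $|t|\le j$, the point $f_\tau^t(z)$ lies in $M$ or has a track which meets $M$. This set is compact, since $f_\tau^{\pm1}(z)$ is continuous in $(\tau,z)$. It does not contain $p_0$, because $f_\tau^t(p_0)=p_t$ for $|t|\le j$, and the track of $p_t$ is constant and equal to $p_{t+1}$.

Let $(\tau,z)\in Z(u)$. If $z\notin\Gamma_0$, then $z\notin M$ and the paths $e_t$ in \eqref{eq:link} miss $M$ for $|t|\le j$. This contradicts Lemma~\ref{lem:rigid} with $T=0$. Hence $z\in\Gamma_0$, and the same holds for the whole $f_\tau$-orbit of $z$.

Let $\Gamma$ be the set of points whose $f_\tau$-orbit lies in $\Gamma_0$ for some $\tau$. It is compact. It misses $P$, because the $f_\tau$-orbit of any point of $P$ contains $p_0$.
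\end{proof}

\begin{lem}\label{lem:index}
For every periodic $u\in\Omega$ there is $z$ with $(1,z)\in Z(u)$.
\end{lem}
\begin{proof}
Components of $\cU_n$ are open and closed in $\cU_n$. Hence $Z(u)$ is open in $\{(\tau,z)\mid f_\tau^n(z)=z\}$. By Lemma~\ref{lem:compact}, any sequence in $Z(u)$ has a limit point whose orbit misses $P$, and thus belongs to $\cU_n$. So $Z(u)$ is compact. By the homotopy invariance of the fixed point index \cite[Chapter~I]{Ji}, the index of $f_\tau^n$ on the slice $\{z\mid(\tau,z)\in Z(u)\}$ does not depend on $\tau$.

For $\tau=0$ the paths $e_t$ in \eqref{eq:link} are constant. Lemma~\ref{lem:rigid} then applies for every $T$, so the slice is $\{u\}$. Near $u$ the map $\varphi^n$ is linear and hyperbolic in flat coordinates, and its index is $\pm1$. Therefore the slice at $\tau=1$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Let $G_0$ be the set of pairs $(z,u)$ with $u\in\Omega$ periodic and $(1,z)\in Z(u)$. Its closure $G\subset\Gamma\times\Omega$ is compact and invariant under $f\times\varphi$. By Lemma~\ref{lem:index}, it projects onto $\Omega$. We shall show that $G$ is a graph over its first projection.

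Fix $T$, and take $(z,u),(z',u')\in G_0$, possibly of different periods. Let $\gamma_t,e_t$ and $\gamma'_t,e'_t$ be as in \eqref{eq:link}. The orbits of $z$ and $z'$ lie in the compact set $\Gamma\subset X\setminus P$. Hence there is $\delta>0$, independent of the two pairs, such that $|z-z'|<\delta$ implies the following for $|t|\le T+j$: the segment $\zeta_t$ from $f^t(z)$ to $f^t(z')$ misses $P$, and $f\zeta_t\simeq\zeta_{t+1}$ in $X\setminus P$. The isotopy then gives $\varphi\zeta_t\simeq e_t\cdot\zeta_{t+1}\cdot\bar e'_t$ in $X\setminus P^+$. It follows that the paths
\[
 \beta_t:=\gamma_t\cdot\zeta_t\cdot\bar\gamma'_t
\]
from $\varphi^t(u)$ to $\varphi^t(u')$ satisfy $\beta_{t+1}\simeq\varphi\beta_t$ in $X\setminus P^+$ and $\|\beta_t\|_W\le2C_2+C$. By Lemma~\ref{lem:rigid}, the distance from $u$ to $u'$ is at most $2r\lambda^{-T}$.

Since $T$ is arbitrary, $G_0$ is the graph of a uniformly continuous map. So $G$ is the graph of a continuous map $\rho$ on a compact invariant set $\Lambda$. If $u$ has least period $n$, then the point $z$ from Lemma~\ref{lem:index} satisfies $f^n(z)=z$ and $\rho(z)=u$, so its least period is $n$ too.
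\end{proof}

\section{Patterns in a horseshoe}\label{sec:patterns}

The next proposition is a variant of results in \cite{FH,AM,Me}. We include a proof, because we need a single orbit inside a prescribed horseshoe, for maps of either orientation.

\begin{prop}\label{prop:pattern}
Let $f=f_g$ be a $C^2$ diffeomorphism, let $H$ be a horseshoe of $f$ and let $\eta>0$. Then $H$ contains a periodic orbit $Q$ whose pattern $a$ satisfies $h(a)>h(f|_H)-\eta$.
\end{prop}
\begin{proof}
We may assume that $\eta<h(f|_H)$. By a theorem of Newhouse and Palis \cite{NP}, $H$ contains finitely many periodic orbits with the following property: every point of $H$ off their invariant manifolds is accumulated by $H$ from both sides, along its stable and along its unstable manifold. The map $f|_H$ is conjugate to an irreducible subshift of finite type. Lemma~\ref{lem:words} gives an irreducible subshift of finite type $H'\subset H$, with $h(f|_{H'})>h(f|_H)-\eta$, which misses these orbits and hence their invariant manifolds.

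Fix distinct periodic points $y,y'$ in one mixing component of $H'$. Choose a positive $\varepsilon<|y-y'|/10$ so small that a stable and an unstable arc of length at most $2\varepsilon$, each containing a point of $H$, meet at most once, and transversally. Choose $\varepsilon'\in(0,\varepsilon/2)$ so that $f$ maps arcs shorter than $\varepsilon'$ which meet $H$ to arcs shorter than $\varepsilon$. Every sufficiently dense subset $Q$ of $H$ has the following property.
\begin{itemize}
\item[($*$)] Let $J$ be an unstable arc of length $\varepsilon'$ issuing from a point $z\in H'$. On each side of $J$ there is a stable arc, shorter than $\varepsilon$, from an interior point of $J$ to a point of $Q$. The same holds with stable and unstable exchanged.
\end{itemize}
Indeed, by the local product structure, $H$ has points arbitrarily near $z$ in each of the four open quadrants at $z$. The required configuration persists when $z$ and such a point move slightly in $H$, and $H'$ is compact. Fix a periodic orbit $Q\subset H$ which satisfies ($*$) and contains neither $y$ nor $y'$.

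By ($*$), there is an embedded arc $\alpha$ joining two points of $Q$ which consists of an unstable arc $\alpha^u$, with $y$ in its interior, and two stable arcs at the ends. All three are shorter than $\varepsilon$. Likewise, there is an arc $\beta$ consisting of a stable arc $\beta^s$ through $y'$ and two unstable arcs. The arcs $\alpha$ and $\beta$ are disjoint. Their interiors miss $Q$, since a stable or unstable manifold contains at most one periodic point.

Let $n$ be an even multiple of the periods of $Q$ and $y$. Then $f^n$ maps the end arcs of $\alpha$ into themselves, and $f^n(\alpha^u)\subset W^u(y)$ misses the end arcs of $\beta$. Thus
\[
 f^n(\alpha)\cap\beta=f^n(\alpha^u)\cap\beta^s .
\]
The number of points of $H'$ in this set is at least a constant times $e^{nh(f|_{H'})}$, as one sees by joining the past of $y$ to the future of $y'$ by arbitrary admissible words.

Let $z$ be such a point. Let $\tilde\alpha$ and $\tilde\beta$ be the lifts of the interiors of $f^n(\alpha)$ and $\beta$ through a lift $\tilde z$ of $z$ to the universal cover of its component of $X\setminus Q$. We claim that they meet only at $\tilde z$. Suppose the contrary. Since the crossing at $\tilde z$ is transversal, there is a subarc $\tilde J$ of $\tilde\alpha$, starting at $\tilde z$, which meets $\tilde\beta$ exactly at its two ends. Together with a subarc $\tilde J'$ of $\tilde\beta$, it bounds a compact disc $\Delta$. The projections $J\subset f^n(\alpha^u)$ and $J'\subset\beta^s$ are an unstable and a stable arc.

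The arc $J$ meets $\beta^s$ twice, so it is longer than $\varepsilon$, while $f^{-n}(J)$ is not. Hence some $f^{-t}(J)$ has length in $[\varepsilon',\varepsilon]$. Applying a lift of $f^{-t}$, we may assume that $J$ itself has such a length; it still issues from a point of $H'$. By ($*$), there is a stable arc $R$, shorter than $\varepsilon$, which leaves an interior point of $J$ on the side of $\Delta$ and ends in $Q$. Without its last point, $R$ lifts to a proper ray which enters $\Delta$. This ray must meet $\partial\Delta$ again. It cannot meet $\tilde J$ again, because $R$ and $J$ meet only once. If it met $\tilde J'$, then the two would be intervals of one lifted stable manifold. As the ray starts outside $\tilde J'$, it would contain an end of $\tilde J'$, which is a second point of $\tilde J$. This contradiction proves the claim.

The lines $\tilde\alpha$ and $\tilde\beta$ end over four different punctures and cross exactly once. So their ends are linked on the circle at infinity. Different points $z$ give pairs of lines which are inequivalent under deck transformations, and the number of classes of linked pairs is $\iota(f^n\alpha,\beta)$. This number therefore grows with exponential rate at least $h(f|_{H'})$. Hence $h(a)\ge h(f|_{H'})$.
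\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:force}}
Put $\ell:=\lfloor L/2\rfloor-q$. Given $L$ terms of a solution which follow $a$, we shift the indices by a multiple of $q$ and discard some terms. This leaves a solution $x_{-\ell},\dots,x_{q+\ell}$, as in Section~\ref{sec:model}.

For $r=c_0\lambda^{-w}/2$, the integer $j$ in \eqref{eq:j} is at most $w+j_0$, where $j_0$ depends only on $a$. Take $w:=\ell-2k-j_0$, so that \eqref{eq:ell} holds. If $L$ is large, Lemma~\ref{lem:omega} gives a set $\Omega$, depending only on $a$ and $L$, on which $\varphi$ is conjugate to an irreducible subshift of finite type $\Sigma_A$. Since $w=L/2-O(1)$, its entropy is $\log\lambda-O(\lambda^{-L/2})$. This is (i). Periodic points are dense in $\Sigma_A$, so (ii) follows from Theorem~\ref{thm:semi}.\qed

\subsection{Proof of Theorem \ref{thm:complete}}
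(i) By Proposition~\ref{prop:pattern}, $H$ contains a periodic orbit whose pattern $a$ satisfies $h(a)>\max(0,h(f|_H)-\eta/2)$. Choose $L\ge L_0$ with $Ke^{-h(a)L/2}<\eta/2$, and take $\Sigma_A$ from Theorem~\ref{thm:force}. Let $4\delta$ be the least distance between distinct values of $a$. Since $(a_0,a_1,0)\in\omega$, there is a multiple $n_0$ of $m$ such that $|x_{n_0+n}-a_n|<\delta$ for $0\le n<L$. Put $N:=n_0+L$. Under either hypothesis on $x'$, the solution $(x'_{n_0+n})_{0\le n<L}$ of $g'$ follows $a$. Hence $f_{g'}$ carries $\Sigma_A$. In particular,
\begin{equation}\label{eq:H}
 h_\infty\ge h(f|_H)\quad\text{for every horseshoe }H\subset\omega .
\end{equation}

(ii) We use Katok's horseshoe theorem \cite{KM}; see also \cite[Section~2]{BCS}. If $\nu$ is a compactly supported ergodic measure of positive entropy for a $C^2$ surface diffeomorphism, then every neighborhood of its support contains horseshoes, homoclinically related to $\nu$, with entropy greater than $h_\nu-\eta$ for any given $\eta>0$. If $\nu$ is supported in $\omega$, take an isolating neighborhood of $\omega$. The horseshoes then lie in $\omega$. Now \eqref{eq:H} and the variational principle give the assertion.

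(iii) On any closed disc, the planar diffeomorphism $F:=f^m|_{\RR^2\times\{0\}}$ agrees with a $C^\infty$ diffeomorphism of the sphere. Exhausting the plane by countably many discs, we may therefore apply to bounded orbits the following results on closed surfaces.

By Burguet's theorem \cite[Theorem~1]{Bu}, almost every point with $\chi>0$ lies in the basin of an ergodic SRB measure of $F$ whose positive exponent is $m\chi$. The support of this measure lies in $\omega$, and its entropy is $m\chi$ by Pesin's formula \cite{LS}. By \cite[Section~1.3 and Theorem~2]{BCS}, the support is the homoclinic class of a periodic orbit $O$, and every ergodic measure of positive entropy on it is homoclinically related to $O$. Katok's horseshoes for such a measure are then homoclinically related to $O$, so they lie in the support. The $f$-orbit of a horseshoe of $F$ is a horseshoe of $f$, with entropy divided by $m$. By \eqref{eq:H}, $mh_\infty$ is at least the topological entropy of $F$ on the support, and hence at least $m\chi$. For $\chi\le0$ there is nothing to prove.\qed

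\subsection{Proof of Theorem \ref{thm:nogo}}
After a translation, all $x_n$ lie in an interval $(b,2b)$ with $b>0$. Choose disjoint open intervals $I_n\subset(b,2b)$ with $x_n\in I_n$.

Let $d\ge3$ and $\sigma=\pm1$. Put $U_n:=I_{n+1}\times\dots\times I_{n+d-1}$ for $0\le n\le N-d$, and
\[
 G(y_0,\dots,y_{d-1}):=2\sigma y_0+\xi(y_1,\dots,y_{d-1}).
\]
Here $\xi$ is smooth, supported in the union of the disjoint sets $U_n$, and equal to $x_{n+d}-2\sigma x_n$ at $(x_{n+1},\dots,x_{n+d-1})$. This defines a diffeomorphism which generates the data, and $\sigma$ selects its orientation.

For a solution $(y_t)_{t\in\ZZ}$, call $t$ a \emph{hit} if $(y_{t+1},\dots,y_{t+d-1})$ lies in some $U_n$. Since $d\ge3$, the tuples at times $t$ and $t+1$ share the term $y_{t+2}$. So $n$ increases by one along consecutive hits, and every run of hits ends. Let $t$ be the last hit of a run, and suppose that $s\ge t+2$ is the next hit. There is $i\in\{s-2,s-1\}$ with $i>t$ and $i\not\equiv t\pmod d$. The term $y_{i+d}$ is obtained from one of $y_{t+1},\dots,y_{t+d-1}\in(b,2b)$ by multiplying at least once by $2\sigma$. Thus $|y_{i+d}|>2b$, although this term belongs to the tuple at time $s$. Hence there are no hits after $t$, and the solution is unbounded. A bounded solution therefore has no hits. It satisfies $y_{t+d}=2\sigma y_t$ for all $t$, so it is zero.

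For $d=2$ take a smooth $G$, supported in the union of the sets $I_n\times I_{n+1}$, with $G(x_n,x_{n+1})=x_{n+2}$. As before, an orbit can stay in this union only for a bounded number of consecutive steps. Two steps after it leaves, it is at the fixed point $(0,0)$.\qed

\end{document}
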